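\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A Short Proof of the Sharp High-dimensional Central Limit Theorem for Log-concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Consider the normalized sum of $n$ independent copies of a centered log-concave random vector in $\R^d$, whose covariance matrix has rank $r$ and is otherwise arbitrary. Fang and Koike proved that its distance from the matching Gaussian law, over rectangles, is at most $C(\varpi_r\log^2(dn)\log(2d)/n)^{1/2}$. Here $\varpi_r$ is the largest Poincar\'e constant of an isotropic log-concave measure on $\R^r$. We give a short proof of this theorem, with the improved bound $C(\varpi_r\log^3(2d)/n)^{1/2}$. The main observation is that the Stein kernel given by the Langevin semigroup has a dimension-free exponential moment in every direction. This controls Lipschitz test functions, and an induction on $n$ passes to rectangles. No stochastic localization and no coupling are needed. As a by-product, we also strengthen the Gaussian coupling inequality of Fang and Koike.

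\section{Introduction}

Take independent copies $X_1,\dots,X_n$ of a centered random vector in $\R^d$ with covariance matrix $\Sigma$, and put $W=n^{-1/2}(X_1+\dots+X_n)$ and $Z\sim N(0,\Sigma)$. We are concerned with the size of
\[
\rho(W,Z)=\sup_{A\in\mathcal R}|P(W\in A)-P(Z\in A)|,
\]
where $\mathcal R$ consists of all products of $d$ compact intervals. Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17} discovered that $\rho(W,Z)$ can be bounded with only logarithmic dependence on $d$. For non-degenerate $\Sigma$, the rate $n^{-1/2}$ was reached up to logarithmic factors in \cite{FK21,Lo22,CCK23}, among other works, and Aronow and Lopatto \cite{AL26} removed the last factor $\log n$ for bounded summands. For unrestricted $\Sigma$, the rate $n^{-1/4}$ of \cite{CCKK22} was for some time the best general one. Fang and Koike \cite{FK24} obtained a rate close to $n^{-1/2}$ for unrestricted $\Sigma$ when the summands are log-concave. Their bound involves the following quantity.

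\begin{definition}
A random vector is \textit{log-concave} if its law is carried by an affine subspace and has a log-concave density there. It is \textit{isotropic} if it has mean zero and identity covariance matrix. We let $\varpi_r$ be the least constant for which the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var g(\xi)\leq\varpi_r\,\E|\nabla g(\xi)|^2
\end{equation}
holds for all isotropic log-concave $\xi$ in $\R^r$ and all locally Lipschitz $g$ with $\E g(\xi)^2<\infty$.
\end{definition}

It is classical that $\varpi_r<\infty$, and linear functions show that $\varpi_r\geq1$. The main result of \cite{FK24}, Theorem 1.1 there, says that if $X_1$ is log-concave, $\Sigma$ has rank $r\geq1$ and $n\geq2$, then
\begin{equation}\label{eq:fk}
\rho(W,Z)\leq C\sqrt{\varpi_r\frac{\log^2(dn)\log(2d)}{n}}.
\end{equation}
Throughout, $C$ stands for a universal constant that may change from line to line.

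Very recently, Lopes and Masini \cite{LM26} and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} obtained rates close to $n^{-1/2}$ for unrestricted $\Sigma$ without log-concavity. The first paper assumes sub-Gaussian coordinates. Corollary 2 of the second covers log-concave summands and gives
\[
\rho(W,Z)\leq C\sqrt{\frac{\log^3(ed)\log^3(en)}{n}}.
\]
When $d$ is a power of $n$, this has twice the power of the logarithm in \eqref{eq:fk}. We know of no proof of \eqref{eq:fk} other than the original one.

The purpose of this paper is to give a much shorter proof. It also removes $n$ from the logarithm.

\begin{theorem}\label{thm:main}
Suppose that $X_1$ is log-concave and that $\Sigma$ has rank $r\geq1$. Then, for every $n\geq1$,
\begin{equation}\label{eq:main}
\rho(W,Z)\leq C\sqrt{\varpi_r\frac{\log^3(2d)}{n}}.
\end{equation}
\end{theorem}

Since $2d\leq dn$ for $n\geq2$, this contains \eqref{eq:fk}. The Kannan--Lov\'asz--Simonovits conjecture asserts that $\sup_r\varpi_r<\infty$, and proofs of it were posted in October 2026; see \cite{BKL26,BK26}. We do not use them. Combined with them, \eqref{eq:main} becomes $C\sqrt{\log^3(2d)/n}$, which is the order of the lower bound in \cite[Proposition 1.1]{FK21}.

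Let us compare the two proofs. Fang and Koike work with the Stein kernel of Courtade, Fathi and Pananjady \cite{CFP19}. They bound its second moment in each direction for log-concave laws, but its higher moments only for uniformly log-concave laws. To bridge the gap they split each summand in two by stochastic localization. One part is treated by the Stein kernel and a F\"ollmer coupling. The other is treated by a martingale embedding, matrix geometric means, and the Klartag--Lehec estimate for the covariance process.

We show that no splitting is needed. The kernel is the time integral of the gradient of the Langevin semigroup applied to a linear function. By convexity this gradient is bounded by $1$, and by the Poincar\'e inequality it decays exponentially in $L^2$. The integral can therefore be large only if the gradient survives for a long time, which is exponentially unlikely (Lemma \ref{lem:kernel}). A Gaussian interpolation then bounds the error for test functions that are Lipschitz in the maximum norm. To pass to rectangles, we cut the sum in half and let each half smooth the indicator while the other is replaced by a Gaussian vector. The only results quoted in the proof are Nazarov's inequality and textbook facts about log-concavity and the Langevin semigroup.

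Most of these tools are known. The semigroup formula for the kernel is due to Arras and Houdr\'e \cite{AH19} and is used in \cite[Lemma 3.3]{FK24}. The interpolation identity is a form of the score representation in \cite{NPS14,LNP15}, which is also a starting point of \cite{FK24}. The induction belongs to Bergstr\"om's method of compositions \cite{Be44,Se98}. Recursive arguments for rectangles appear in \cite{Lo22,CCK23,LM26}, and Zhilova \cite{Zh26} combines two blocks with Wasserstein estimates for convex sets. The step that we have not found elsewhere is the exponential moment bound of Lemma \ref{lem:kernel}.

The same lemmas also give a coupling, although the proof of Theorem \ref{thm:main} does not need one.

\begin{theorem}\label{thm:coupling}
In the setting of Theorem \ref{thm:main}, $W$ and $Z$ can be realized on one probability space so that, for all $u\in\R^d$ and $p\geq1$,
\[
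\|u\cdot(W-Z)\|_p\leq C|\Sigma^{1/2}u|\left(\sqrt{\varpi_r}\frac{p}{\sqrt n}+\varpi_r\frac{p^{3/2}}{n}\right).
\]
\end{theorem}

This improves Theorem 2.1 of \cite{FK24}, where the second term carries a factor $\log(2r)$ and there is a third term. The $p$-Wasserstein and moderate deviation bounds for log-concave summands in that paper are consequences of that inequality.

Section \ref{sec:lip} states the bound for Lipschitz test functions and deduces Theorem \ref{thm:main} from it. Section \ref{sec:proof} proves that bound. Section \ref{sec:coupling} contains the proof of Theorem \ref{thm:coupling}.

\paragraph{Notations.}
We write $|x|$ and $|x|_\infty$ for the Euclidean and maximum norms, and $\|Y\|_p=(\E|Y|^p)^{1/p}$. Inequalities between vectors hold coordinatewise, and $\one=(1,\dots,1)^\top$. We extend $(X_i)$ to an infinite i.i.d.\ sequence and put $S_k=X_1+\dots+X_k$.

\section{A Wasserstein bound in the maximum norm}\label{sec:lip}

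Theorem \ref{thm:main} rests on the following estimate.

\begin{theorem}\label{thm:lip}
In the setting of Theorem \ref{thm:main}, assume that $\Sigma_{jj}=1$ for all $j$. Let $h:\R^d\to\R$ satisfy $|h(x)-h(x')|\leq|x-x'|_\infty$ for all $x,x'$. Then, for every integer $k\geq\varpi_r\log(2d)$,
\[
|\E h(S_k)-\E h(\sqrt kZ)|\leq\delta:=13\sqrt{\varpi_r}\log(2d).
\]
\end{theorem}

We also need Nazarov's inequality (see \cite[Theorem 1]{CCK17N}). If $Z$ is a centered Gaussian vector in $\R^d$ whose coordinates have variance $1$, then, for all $y\in\R^d$ and $t>0$,
\begin{equation}\label{eq:nazarov}
P(Z\leq y+t\one)-P(Z\leq y)\leq\kappa t,\qquad\kappa:=\sqrt{2\log d}+2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A rectangle for $W$ is an orthant for $(W,-W)$. Coordinates of variance zero can be deleted, and the others can be rescaled. These linear operations preserve log-concavity and the rank of the covariance matrix, and they at most double $d$. So it is enough to assume $\Sigma_{jj}=1$ for all $j$ and to prove
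\begin{equation}\label{eq:aim}
\Delta_n:=\sup_{y\in\R^d}|P(S_n\leq y)-P(\sqrt nZ\leq y)|\leq\frac{25\kappa\delta}{\sqrt n}\qquad\text{for all }n\geq1.
\end{equation}

\noindent\textbf{Step 1: smoothing.}
Put $\eta=4\delta$. For a random vector $R$ in $\R^d$, let
\[
Q(R)=\sup_{y\in\R^d}\{P(R\leq y+\eta\one)-P(R\leq y)\}.
\]
By \eqref{eq:nazarov}, for every $k\geq1$,
\begin{equation}\label{eq:Q}
Q(\sqrt kZ)\leq\frac{4\kappa\delta}{\sqrt k},\qquad Q(S_k)\leq\frac{4\kappa\delta}{\sqrt k}+2\Delta_k.
\end{equation}
Fix $y\in\R^d$ and define $f(x)=\eta^{-1}\int_0^\eta1_{\{x\leq y+s\one\}}\,ds$, so that
\begin{equation}\label{eq:sandwich}
1_{\{x\leq y\}}\leq f(x)\leq1_{\{x\leq y+\eta\one\}}.
\end{equation}
The function $h(x)=\E f(x+R)$ is non-increasing in each coordinate. Hence, if $|x-x'|_\infty=t$,
\begin{align*}
h(x')-h(x)&\leq h(x-t\one)-h(x)\\
&=\frac1\eta\int_0^t\big\{P(R\leq y-x+(s+\eta)\one)-P(R\leq y-x+s\one)\big\}\,ds\leq\frac{Q(R)}{\eta}\,t.
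\end{align*}
Thus $h$ has Lipschitz constant at most $Q(R)/\eta$ in the maximum norm. If $R$ is independent of $(S_k,Z)$ and $k\geq\varpi_r\log(2d)$, Theorem \ref{thm:lip} gives
\begin{equation}\label{eq:swap}
|\E f(S_k+R)-\E f(\sqrt kZ+R)|\leq\tfrac14Q(R).
\end{equation}

\noindent\textbf{Step 2: induction on $n$.}
The bound \eqref{eq:aim} is trivial for $n\leq\delta^2$. Let $n>\delta^2$, and put $k=\lfloor n/2\rfloor$ and $l=n-k$. Then $n/2\leq l<n$ and $l\geq k\geq n/3\geq\varpi_r\log(2d)$. Write $S_n=S_k+S_l'$, where $S_l'$ is distributed as $S_l$. Take $Z$ and a copy $Z'$ of it independent of each other and of the $X_i$. We apply \eqref{eq:swap} along the chain
\[
S_k+S_l'\ \longrightarrow\ \sqrt kZ+S_l'\ \longrightarrow\ \sqrt kZ+\sqrt lZ',
\]
first with $R=S_l'$ and then with $R=\sqrt kZ$. This yields
\[
|\E f(S_n)-\E f(\sqrt nZ)|\leq\tfrac14Q(S_l)+\tfrac14Q(\sqrt kZ).
\]
Since $y$ is arbitrary, \eqref{eq:sandwich} and \eqref{eq:Q} now give
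\[
\Delta_n\leq Q(\sqrt nZ)+\tfrac14Q(S_l)+\tfrac14Q(\sqrt kZ)\leq(4+\sqrt2+\sqrt3)\frac{\kappa\delta}{\sqrt n}+\tfrac12\Delta_l.
\]
The induction hypothesis bounds $\Delta_l$ by $25\sqrt2\,\kappa\delta/\sqrt n$. As $4+\sqrt2+\sqrt3+25/\sqrt2<25$, we obtain \eqref{eq:aim}.
\end{proof}

\section{Proof of Theorem \ref{thm:lip}}\label{sec:proof}

From now on $\varpi=\varpi_r$. Choose a $d\times r$ matrix $M$ with $MM^\top=\Sigma$. Then $X_i=M\xi_i$ almost surely, where the $\xi_i=(M^\top M)^{-1}M^\top X_i$ are independent copies of an isotropic log-concave vector $\xi$ in $\R^r$. We may take $Z=MG$, with $G\sim N(0,I_r)$ independent of the $\xi_i$.

We may assume that $\xi$ has a density $e^{-V}$, where $V$ is smooth and convex with bounded Hessian. Indeed, for $a\in(0,1)$, the vector $\xi^a=\sqrt{1-a}\,\xi+\sqrt a\,G'$, with $G'$ an independent standard Gaussian vector, is again isotropic and log-concave (see \cite[Section 3]{SW14}). Its density $e^{-V}$ is smooth and positive, and
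\[
\Hess V(x)=a^{-1}I_r-a^{-2}(1-a)\Cov(\xi\mid\xi^a=x)\preceq a^{-1}I_r.
\]
Finally, $\xi^a\to\xi$ in $L^1$ as $a\to0$, so the conclusion of Theorem \ref{thm:lip} passes to the limit. The three lemmas below are stated under this assumption.

\subsection{Exponential moments of the Stein kernel}

We use the Langevin semigroup $P_tg(x)=\E g(Y_t^x)$, where
\[
dY^x_t=-\nabla V(Y^x_t)\,dt+\sqrt2\,dB_t,\qquad Y^x_0=x.
\]
The following facts are standard; see \cite[Sections 1.11 and 3.2]{BGL14}. The semigroup preserves the law $\mu$ of $\xi$ and is strongly continuous on $L^2(\mu)$. If $g$ is Lipschitz, then for $t>0$ the function $g_t=P_tg$ is smooth in $(t,x)$ and differentiable in $t$ as an element of $L^2(\mu)$, and
\begin{equation}\label{eq:heat}
\E[f(\xi)\,\partial_tg_t(\xi)]=-\E[\nabla f(\xi)\cdot\nabla g_t(\xi)]\qquad\text{for every Lipschitz }f.
\end{equation}
Moreover, $P_t$ does not increase Lipschitz constants. This is where convexity enters: for two solutions driven by the same Brownian motion,
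\[
\frac{d}{dt}|Y_t^x-Y_t^y|^2=-2(Y^x_t-Y^y_t)\cdot(\nabla V(Y^x_t)-\nabla V(Y^y_t))\leq0.
\]

\begin{lemma}\label{lem:kernel}
For each unit vector $u\in\R^r$ there is a Borel map $w_u:\R^r\to\R^r$ such that
\begin{equation}\label{eq:stein}
\E[(u\cdot\xi)f(\xi)]=\E[(u+w_u(\xi))\cdot\nabla f(\xi)]
\end{equation}
for every $C^1$ function $f$ with bounded gradient, and
\begin{equation}\label{eq:exp}
\E w_u(\xi)=0,\qquad\E\big[|w_u(\xi)|^2e^{|w_u(\xi)|/(2\varpi)}\big]\leq40\varpi.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(x)=u\cdot x$ and $g_t=P_tg$. All functions inside expectations are evaluated at $\xi$. We have $|\nabla g_t|\leq1$, $\E g_t=0$ and $\E g_0^2=1$. By \eqref{eq:heat} and \eqref{eq:poincare},
\[
\frac{d}{dt}\big(e^{t/\varpi}\E g_t^2\big)=e^{t/\varpi}\big(\varpi^{-1}\E g_t^2-2\E|\nabla g_t|^2\big)\leq-e^{t/\varpi}\E|\nabla g_t|^2.
\]
Integrating, we find that $\E g_t^2\leq e^{-t/\varpi}$ and
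\[
\E J\leq1,\qquad\text{where}\quad J(x)=\int_0^\infty e^{t/\varpi}|\nabla g_t(x)|^2\,dt.
\]
For any $s\geq0$, use $|\nabla g_t|\leq1$ on $[0,s]$ and the Cauchy--Schwarz inequality on $[s,\infty)$ to get
\begin{equation}\label{eq:split}
\int_0^\infty|\nabla g_t(x)|\,dt\leq s+\sqrt{\varpi J(x)e^{-s/\varpi}}.
\end{equation}
The choice $s=0$ shows that
\[
v(x)=\int_0^\infty\nabla g_t(x)\,dt
\]
converges absolutely, both $\mu$-a.e.\ and in $L^1(\mu)$. The choice $s=|v(x)|/2$ shows that
\begin{equation}\label{eq:key}
|v(x)|^2e^{|v(x)|/(2\varpi)}\leq4\varpi J(x).
\end{equation}

Put $w_u=v-u$. Integrating \eqref{eq:heat} over $t\in(0,\infty)$ gives $\E[fg]=\E[\nabla f\cdot v]$, which is \eqref{eq:stein}. Taking coordinate functions for $f$ and using isotropy, we get $\E w_u=0$. Finally, let $\Psi(s)=s^2e^{s/(2\varpi)}$. Since $\varpi\geq1$, we have $\Psi(s+1)\leq4e$ for $0\leq s\leq1$ and $\Psi(s+1)\leq4\sqrt e\,\Psi(s)$ for $s\geq1$. By \eqref{eq:key},
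\[
\E\Psi(|w_u|)\leq\E\Psi(|v|+1)\leq4e+16\sqrt e\,\varpi\leq40\varpi.\qedhere
\]
\end{proof}

\begin{remark}
The field $v$ equals $\tau^\top u$, where $\tau$ is the Stein kernel of \cite{CFP19,AH19}. Inequality \eqref{eq:key} says that its tails decay on the scale $\varpi$, while its variance is of order $\varpi$ rather than $\varpi^2$. This is the hypothesis of Bernstein's inequality, and it is why only $\sqrt{\varpi_r}$ appears in \eqref{eq:main}.
\end{remark}

Fix $k\geq1$ and set
\[
D_u=\frac1k\sum_{i=1}^kw_u(\xi_i).
\]
We bound $D_u$ by the argument of Pinelis and Sakhanenko \cite{PS86} for Bernstein's inequality in Hilbert space.

\begin{lemma}\label{lem:bernstein}
If $|u|=1$ and $0<\lambda\leq1/(2\varpi)$, then $\E e^{\lambda k|D_u|}\leq2e^{20k\varpi\lambda^2}$.
\end{lemma}

\begin{proof}
The function $\psi(x)=\cosh|x|$ is smooth. The eigenvalues of its Hessian are $\cosh|x|$ and $\sinh|x|/|x|$, so they are at most $\psi(x)$. Also $\psi(x+sy)\leq e^{|y|}\psi(x)$ for $s\in[0,1]$. Taylor's formula therefore gives
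\[
\psi(x+y)\leq\psi(x)+\nabla\psi(x)\cdot y+\tfrac12|y|^2e^{|y|}\psi(x).
\]
By \eqref{eq:exp}, it follows that $\E\psi(x+\lambda w_u(\xi))\leq(1+20\varpi\lambda^2)\psi(x)$ for every $x$. Adding the $k$ independent terms one at a time, we get $\E\psi(\lambda kD_u)\leq(1+20\varpi\lambda^2)^k$. It remains to use $e^{|x|}\leq2\psi(x)$.
\end{proof}

\subsection{Gaussian interpolation}

Let $\bar\xi=k^{-1/2}\sum_{i=1}^k\xi_i$. For $0\leq\theta\leq\pi/2$, define
\[
U_\theta=\bar\xi\sin\theta+G\cos\theta,\qquad\dot U_\theta=\bar\xi\cos\theta-G\sin\theta.
\]

\begin{lemma}\label{lem:interp}
If $|u|=1$ and $\phi:\R^r\to\R$ is a bounded $C^1$ function with bounded gradient, then
\[
\E[(u\cdot\dot U_\theta)\,\phi(U_\theta)]=\sin\theta\;\E[(D_u\cdot G)\,\phi(U_\theta)].
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:stein} to each $\xi_i$ with the other variables held fixed, and integrate by parts in $G$. This gives the two identities
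\begin{align*}
\E[(u\cdot\bar\xi)\,\phi(U_\theta)]&=\sin\theta\;\E[(u+D_u)\cdot\nabla\phi(U_\theta)],\\
\E[(u\cdot G)\,\phi(U_\theta)]&=\cos\theta\;\E[u\cdot\nabla\phi(U_\theta)].
\end{align*}
So the left side of the claim equals $\sin\theta\cos\theta\,\E[D_u\cdot\nabla\phi(U_\theta)]$. Since $D_u$ is independent of $G$, integration by parts in $G$ shows that the right side has the same value.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
By mollification, we may assume that $h$ is smooth with bounded second derivatives. The Lipschitz condition then reads $\sum_j|\partial_jh|\leq1$. The rows $u_1,\dots,u_d$ of $M$ are unit vectors because $\Sigma_{jj}=1$. Put $\phi_j(x)=(\partial_jh)(\sqrt kMx)$. Since $S_k=\sqrt kMU_{\pi/2}$ and $Z=MU_0$, Lemma \ref{lem:interp} gives
\begin{align*}
\E h(S_k)-\E h(\sqrt kZ)&=\sqrt k\int_0^{\pi/2}\sum_{j=1}^d\E[(u_j\cdot\dot U_\theta)\,\phi_j(U_\theta)]\,d\theta\\
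&=\sqrt k\int_0^{\pi/2}\sin\theta\;\E\sum_{j=1}^d(D_{u_j}\cdot G)\,\phi_j(U_\theta)\,d\theta.
\end{align*}
Write $L=\log(2d)$. We use $\sum_j|\phi_j|\leq1$, and then the usual bound for a Gaussian maximum conditionally on the $\xi_i$:
\[
|\E h(S_k)-\E h(\sqrt kZ)|\leq\sqrt k\,\E\max_j|D_{u_j}\cdot G|\leq\sqrt{2kL}\;\E\max_j|D_{u_j}|.
\]
Let $\lambda=\frac14\sqrt{L/(k\varpi)}$. The assumption $k\geq\varpi L$ ensures that $\lambda\leq1/(2\varpi)$. By Jensen's inequality and Lemma \ref{lem:bernstein},
\[
\E\max_j|D_{u_j}|\leq\frac1{\lambda k}\log\sum_{j=1}^d\E e^{\lambda k|D_{u_j}|}\leq\frac{L}{\lambda k}+20\varpi\lambda=9\sqrt{\frac{\varpi L}{k}}.
\]
As $9\sqrt2<13$, the theorem follows.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:coupling}}\label{sec:coupling}

We use the superposition principle \cite[Theorem 8.2.1]{AGS08}, in the following form. Let $(\nu_\theta)_{0\leq\theta\leq T}$ be a weakly continuous family of probability measures on $\R^r$, and let $b_\theta(x)$ be a Borel vector field with $\int_0^T\!\int|b_\theta|^2\,d\nu_\theta\,d\theta<\infty$. Suppose that $\frac{d}{d\theta}\int\phi\,d\nu_\theta=\int\nabla\phi\cdot b_\theta\,d\nu_\theta$ on $(0,T)$ for all $\phi\in C_c^\infty(\R^r)$. Then there is a continuous process $(\zeta_\theta)$ such that $\zeta_\theta\sim\nu_\theta$ for every $\theta$ and $\zeta_T-\zeta_0=\int_0^Tb_\theta(\zeta_\theta)\,d\theta$ almost surely.

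\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Keep the notation of Section \ref{sec:proof} with $k=n$, and assume first that $\xi$ has the regularity imposed there. Let $\nu_\theta$ be the law of $U_\theta$, and let $b_\theta(x)=\E[\dot U_\theta\mid U_\theta=x]$. For $\theta<\pi/2$ this is a ratio of Gaussian convolutions, so it is jointly Borel. The chain rule and Jensen's inequality verify the hypotheses above with $T=\pi/2$. Let $(\zeta_\theta)$ be the resulting process.

For a unit vector $u\in\R^r$, Lemma \ref{lem:interp} says that $u\cdot b_\theta(U_\theta)=\sin\theta\,\E[D_u\cdot G\mid U_\theta]$. By the inequalities of Minkowski and Jensen,
\[
\|u\cdot(\zeta_{\pi/2}-\zeta_0)\|_p\leq\int_0^{\pi/2}\|u\cdot b_\theta(U_\theta)\|_p\,d\theta\leq\|D_u\cdot G\|_p\leq C\sqrt p\,\|D_u\|_p.
\]
Take $\lambda=\min\{\sqrt{p/(n\varpi)},1/(2\varpi)\}$. Lemma \ref{lem:bernstein} and the inequality $s^p\leq(p/\lambda)^pe^{\lambda s}$ for $s\geq0$ give
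\[
\|D_u\|_p\leq\frac{p}{\lambda n}\big(2e^{20n\varpi\lambda^2}\big)^{1/p}\leq C\left(\sqrt{\frac{\varpi p}{n}}+\frac{\varpi p}{n}\right).
\]
Since $|M^\top u|=|\Sigma^{1/2}u|$ for $u\in\R^d$, the pair $(M\zeta_{\pi/2},M\zeta_0)$ is the required coupling.

For general $\xi$, construct this coupling for each $\xi^a$. The marginals converge as $a\to0$, so the couplings converge weakly along a subsequence to a coupling of $W$ and $Z$. By Fatou's lemma, the limit satisfies the same bound for all $u$ and $p$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e (2008). \textit{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.

\bibitem{AL26} P.~M.~Aronow and P.~Lopatto (2026). Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.

\bibitem{AH19} B.~Arras and C.~Houdr\'e (2019). On Stein's method for multivariate self-decomposable laws. \textit{Electron. J. Probab.} \textbf{24}.

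\bibitem{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux (2014). \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer.

\bibitem{BK26} K.~Balasubramanian and S.~Kasiviswanathan (2026). A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728.

\bibitem{Be44} H.~Bergstr\"om (1944). On the central limit theorem. \textit{Skand. Aktuarietidskr.} \textbf{27}, 139--153.

\bibitem{BKL26} P.~Bizeul, B.~Klartag and J.~Lehec (2026). Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.

\bibitem{CCK13} V.~Chernozhukov, D.~Chetverikov and K.~Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \textit{Ann. Statist.} \textbf{41}, 2786--2819.

\bibitem{CCK17} V.~Chernozhukov, D.~Chetverikov and K.~Kato (2017). Central limit theorems and bootstrap in high dimensions. \textit{Ann. Probab.} \textbf{45}, 2309--2352.

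\bibitem{CCK17N} V.~Chernozhukov, D.~Chetverikov and K.~Kato (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.

\bibitem{CCKK22} V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \textit{Ann. Statist.} \textbf{50}, 2562--2586.

\bibitem{CCKK26} V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem{CCK23} V.~Chernozhukov, D.~Chetverikov and Y.~Koike (2023). Nearly optimal central limit theorem and bootstrap approximations in high dimensions. \textit{Ann. Appl. Probab.} \textbf{33}, 2374--2425.

\bibitem{CFP19} T.~A.~Courtade, M.~Fathi and A.~Pananjady (2019). Existence of Stein kernels under a spectral gap, and discrepancy bounds. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55}, 777--790.

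\bibitem{FK21} X.~Fang and Y.~Koike (2021). High-dimensional central limit theorems by Stein's method. \textit{Ann. Appl. Probab.} \textbf{31}, 1660--1686.

\bibitem{FK24} X.~Fang and Y.~Koike (2024). Sharp high-dimensional central limit theorems for log-concave distributions. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{60}. arXiv:2207.14536.

\bibitem{LNP15} M.~Ledoux, I.~Nourdin and G.~Peccati (2015). Stein's method, logarithmic Sobolev and transport inequalities. \textit{Geom. Funct. Anal.} \textbf{25}, 256--306.

\bibitem{Lo22} M.~E.~Lopes (2022). Central limit theorem and bootstrap approximation in high dimensions: near $1/\sqrt n$ rates via implicit smoothing. \textit{Ann. Statist.} \textbf{50}, 2492--2513.

\bibitem{LM26} M.~E.~Lopes and R.~Masini (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

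\bibitem{NPS14} I.~Nourdin, G.~Peccati and Y.~Swan (2014). Entropy and the fourth moment phenomenon. \textit{J. Funct. Anal.} \textbf{266}, 3170--3207.

\bibitem{PS86} I.~F.~Pinelis and A.~I.~Sakhanenko (1986). Remarks on inequalities for large deviation probabilities. \textit{Theory Probab. Appl.} \textbf{30}, 143--148.

\bibitem{SW14} A.~Saumard and J.~A.~Wellner (2014). Log-concavity and strong log-concavity: a review. \textit{Stat. Surv.} \textbf{8}, 45--114.

\bibitem{Se98} V.~V.~Senatov (1998). \textit{Normal Approximation: New Results, Methods and Problems}. VSP.

\bibitem{Zh26} M.~Zhilova (2026). Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106.

\end{thebibliography}

\end{document}
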